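\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CPb}{\overline{\mathbf{CP}}{}^{2}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Fundamental groups of hypercomplex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely presented group. We construct a compact hypercomplex
manifold of real dimension eight with fundamental group $G$ and with Obata
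holonomy $GL(2,\mathbb H)$. No smaller dimension works for all $G$. We also
realize $G$ together with holonomy $GL(n,\mathbb H)$ for each $n\geq4$.
\end{abstract}

\maketitle

\section{Main result}\label{main}

A \emph{hypercomplex structure} on a manifold $N$ of dimension $4n$ is a triple
of integrable complex structures $I_1,I_2,I_3$ with $I_1I_2=I_3=-I_2I_1$. By a
theorem of Obata \cite{Ob}, exactly one torsion-free connection makes all three
parallel. Its holonomy group lies in $GL(n,\HH)$, and we say that $N$ has
\emph{full holonomy} if the two groups are equal. A manifold with full holonomy
is not locally a product of hypercomplex manifolds. All manifolds below are
connected. We prove:

\begin{theorem}\label{t:main}
Let $G$ be a finitely presented group, and let $n\geq2$. There is a compact
hypercomplex manifold $N$ of real dimension $4n$ with $\pi_1(N)\cong G$. If
$n\neq3$, then $N$ can be chosen with full holonomy.
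\end{theorem}

\begin{remark}
The bound $n\geq2$ is sharp. Boyer \cite{Bo} showed that a compact hypercomplex
4-manifold is a torus, a K3 surface or a Hopf surface, so its fundamental group
is virtually abelian. For $n=3$ our examples are products, and we do not know
whether full holonomy can be achieved for every $G$.
\end{remark}

For complex threefolds, the realization of all finitely presented groups is due
to Taubes \cite{Ta}; another proof was given by Panov and Petrunin \cite{PP}.
Compact hypercomplex manifolds are much scarcer, and eight is the first
dimension in which they have not been classified; see \cite{LW} for a survey and
\cite{Jo,PPS,Sw} for constructions. To our knowledge, the realization problem in
this dimension has been open.

Examples with full holonomy are scarcer still. The group $GL(n,\HH)$ is on the
list of irreducible holonomies of torsion-free connections \cite{MS}. Its first
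compact realization was found by Soldatenkov \cite{So}, on the group $SU(3)$.
Brienza, Fowdar, Gentili and Vezzoni \cite{BFGV} found another on $SU(5)$. Both
are homogeneous and simply connected. By Theorem~\ref{t:main}, holonomy
$GL(n,\HH)$ with $n=2$ or $n\geq4$ places no restriction at all on the
fundamental group.

The main case is $n=2$, and it reduces to a question about 4-manifolds. A metric
on an oriented 4-manifold $X$ is \emph{anti-self-dual} (ASD) if the self-dual
part $W^+$ of its Weyl tensor vanishes. A 2-form $F$ is ASD if its self-dual (SD)
part $F^+$ vanishes. Given an ASD metric and a closed ASD form $F$ with integral
periods, Joyce \cite{Jo} defines a hypercomplex structure on a principal
$SO(3)\times S^1$-bundle over $X$. Metrics are supplied by Taubes's theorem
\cite{Ta}: \emph{for every closed oriented 4-manifold $M_0$, the sum
$M_0\#j\CPb$ has an ASD metric once $j$ is large enough.} With $F=0$, this gives
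the group $G\times\Z$. To remove the factor $\Z$, one needs $F$ to have a nonzero
period on a sphere.

If $b_2^+(X)=0$, every harmonic 2-form is ASD. But many groups force
$b_2^+(X)>0$. For instance, if $\pi_1(X)=\Z^2$, then $H^2(\Z^2;\R)$ injects into
$H^2(X;\R)$ as an isotropic line. In that case $F^+=0$ is a system of $b_2^+$
equations on the metric, to be solved within the finite-dimensional moduli space
of ASD conformal structures. We show that it can be solved after blowing up.

\begin{theorem}\label{t:asd}
Let $M$ be a closed oriented 4-manifold with an ASD metric. There is $k_0\geq1$
with the following property. For all $k\geq l\geq k_0$, the manifold
$X=M\#k\CPb$ has an ASD metric for which the harmonic form $F$ in the class
$e_1+\dots+e_l$ is ASD. Here $e_i$ is Poincar\'e dual to the exceptional sphere
$E_i$ in the $i$-th copy of $\CPb$.
\end{theorem}

Connected sums of ASD manifolds were constructed by Donaldson and Friedman
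\cite{DF} and by Floer \cite{Fl}; see also \cite{KS}. Cancelling the obstruction
to such a gluing by adding many copies of $\CPb$ is an idea of Taubes \cite{Ta}.
Shevchishin and Smirnov \cite{SS} made the classes $e_i$ ASD when $b_2^+\leq3$,
for metrics subject to no curvature condition. They compute the leading term of
the periods of SD harmonic forms on a small blowup, and cancel the periods in a
finite-dimensional family of metrics. We use this technique too, and
\eqref{period} below is a version of their blowup formula.

\section{Sketch proof of Theorem \ref{t:main}}\label{sketch}

Here is an outline for $n=2$; the complete argument is in \S\,\ref{proof}. Start
with a closed ASD manifold $(M,g)$ with $\pi_1(M)=G$. Let $\cH^+$ be its space of
SD harmonic forms. Let $\cO$ be the cokernel of the linearization of $W^+$. Its
elements are fields of trace-free symmetric bilinear forms on $\Lambda^+$.

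Choose points $p_i\in M$ and forms $\omega_i\in\Lambda^+_{p_i}$ with
$|\omega_i|^2=2$. Each $\omega_i$ defines a complex structure on $T_{p_i}M$, and
hence a blowup. Glue in a Burns metric of size $\lambda\sqrt{t_i}$ at $p_i$,
where $\lambda$ is small. In \S\,\ref{gluing} we perturb the result so that
$W^+=0$ holds up to a finite-dimensional error. In \S\,\ref{formulas} we pair
this error with $\Psi\in\cO$, and we pair $F^+$ with $\psi\in\cH^+$. Up to nonzero
constants and terms of order $\lambda^{5/2}$, the results are
\[
\lambda^2\sum_{i\leq k}t_i\,\Psi_{p_i}(\omega_i,\omega_i)
\qquad\text{and}\qquad
\lambda^2\sum_{i\leq l}t_i\,\langle\psi_{p_i},\omega_i\rangle .
\]
As functions of $\omega_i$, the summands are spherical harmonics of degrees two
and one. They have mean zero and cannot cancel each other. With enough points,
convexity gives positive weights $t_i$ at which all these sums vanish
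transversally. Brouwer's theorem then gives $W^+=0$ and $F^+=0$ exactly.

Take $l=k-1$ and apply Joyce's construction, which we review in \S\,\ref{swann}.
The spheres $E_1$ and $E_k$ kill the fundamental group of the fiber
$SO(3)\times S^1$. Over part of the first copy of $\CPb$, the hypercomplex
structure is close to that of $SU(3)$, so the holonomy is full.

\section{A gluing argument}\label{gluing}

The method of this section is standard \cite{Fl,Ta,KS}. We give the proofs
because \S\,\ref{formulas} depends on the exact size of the correction term.

Let $g$ and $g+h$ be metrics on an oriented 4-manifold. The positive square root
of $1+g^{-1}h$ is an isometry between them, which we always use to identify their
bundles $\Lambda^+$. Then $W^+(g+h)$ becomes a trace-free symmetric endomorphism
$\cW_g(h)$ of $\Lambda^+_g$. Let $D_g$ be the linearization of $\cW_g$ at $h=0$.
We use the following facts \cite{DF,Fl,KK}.
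\begin{enumerate}
\item[(a)] $\cW_{u^2g}(u^2h)=u^{-2}\cW_g(h)$ for each positive function $u$.
\item[(b)] $D_g$ has order two and surjective symbol. If $g$ is ASD, then $D_g$
annihilates every Lie derivative of $g$.
\item[(c)] $\ker D_g^*=0$ for the Fubini--Study metric $g_{FS}$ on $\CPb$.
\end{enumerate}

On $\C^2$, let $g_0$ be the flat metric, $r=|z|$, and
$\Delta=\sum\partial_j^2$. We normalize $dd^c=\frac i2\partial\bar\partial$, so
that $\omega=dd^cr^2$ is the K\"ahler form. Let $H$ be the symmetric tensor
associated with $dd^c\log r^2$. It is nonnegative, and its coefficients are
homogeneous of degree $-2$. The \emph{Burns metric} $g_0+\lambda^2H$ is a smooth
ASD K\"ahler metric on the blowup of $\C^2$ at the origin. Different values of
$\lambda$ give homothetic metrics, and
\begin{equation}\label{burns}
(1+r^2)^{-2}(g_0+H)=g_{FS}
\end{equation}
on the complement of a point $q\in\CPb$; see \cite{Le}.

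Now let $(M,g)$ be closed and ASD. Put $\cO=\ker D_g^*$, which is a
finite-dimensional space of smooth sections. Fix distinct points
$p_1,\dots,p_k$, forms $\omega_i\in\Lambda^+_{p_i}$ with $|\omega_i|^2=2$, and
$t^0\in(0,\infty)^k$. On disjoint small balls $U_i$ about $p_i$, choose normal
coordinates with values in $\C^2$ in which $\omega_i=\omega$. Choose functions
$\chi_i\geq0$ supported in $U_i$ and equal to $1$ near $p_i$. If the balls are
small enough, there is a smooth function $\kappa\geq0$ that vanishes on them and
makes the form $\int\kappa\langle\Phi,\Psi\rangle$ positive-definite on $\cO$.

Let $\sigma\colon X\to M$ be the blowup at the points $p_i$ in these
coordinates. Let $r$ be the distance in $M$ to $\{p_1,\dots,p_k\}$. Fix a smooth
function $\beta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. For small $\lambda>0$ and $t$ near $t^0$, define a smooth metric
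$g_t$ on $X$ by
\[
g_t=g_0+\beta(r/\lambda)(g-g_0)+\lambda^2t_i\,\chi_iH
\quad\text{on }\sigma^{-1}(U_i),
\]
and by $g_t=g$ elsewhere. Write
\[
\cW=\cW_{g_{t^0}},\quad D=D_{g_{t^0}},\quad
\varrho=(r^2+\lambda^2)^{1/2},\quad R=\lambda^{1/2},\quad \beta_R=\beta(r/R).
\]
All constants below are independent of $\lambda$ and $t$.

For a small fixed $c>0$, the balls of radius $c\varrho(x)$ about $x\in X$ have
uniformly bounded geometry after rescaling to unit size. Fix $\alpha\in(0,1)$.
For a tensor $T$, take its $C^{m,\alpha}$-norm on such a ball, with derivatives
of order $j$ multiplied by $\varrho(x)^j$ and the H\"older seminorm multiplied by
$\varrho(x)^{m+\alpha}$. Let $\|T\|_{m,\nu}$ be the supremum over $x$ of
$\varrho(x)^\nu$ times this norm. We use the same norms on the Burns space, and
also on $M$ with $r$ in place of $\varrho$.

The metric $g_t$ is nearly ASD:
\begin{equation}\label{error}
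\|W^+(g_t)\|_{10,2}\leq C\lambda^2 .
\end{equation}
Indeed, for $r\leq2\lambda$ it differs from a Burns metric by $O(\lambda^2)$,
together with all rescaled derivatives. Outside fixed neighborhoods of the $E_i$
it differs from $g$ by $O(\lambda^2)$. In the remaining region, $g_t=g_0+a+b$,
where $a=g-g_0=O(r^2)$ and $b=\lambda^2t_iH=O(\lambda^2r^{-2})$. The operator
$\cW_{g_0}$ vanishes at $0$, $a$ and $b$. Hence
\[
\cW_{g_0}(a+b)=\int_0^1\!\!\int_0^1\partial_u\partial_v\,\cW_{g_0}(ua+vb)\,du\,dv
=O(r^{-2}\cdot r^2\cdot\lambda^2r^{-2}),
\]
and the same bound holds for the rescaled derivatives.

\begin{lemma}\label{inverse}
For small $\lambda$, there is a linear map $f\mapsto(h(f),\Phi(f))$, with
$\Phi(f)\in\cO$, such that
\[
Dh(f)-\kappa\Phi(f)=f,\qquad
\|h(f)\|_{12,1/2}+|\Phi(f)|\leq C\|f\|_{10,5/2}.
\]
\end{lemma}

\begin{proof}
We first solve the equation on the pieces. On a closed ASD manifold, let $K$ be
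the Green operator of the elliptic operator $D_gD_g^*$, followed by $D_g^*$. Then
$D_gKf=f$ whenever $f\perp\ker D_g^*$. The operator $K$ is pseudodifferential of
order $-2$. It maps $C^{10,\alpha}$ to $C^{12,\alpha}$, and the $j$-th derivatives
of its kernel are $O(d(x,y)^{-2-j})$. Let $r$ be the distance to a finite set,
and let $\|f\|_{10,\nu}\leq1$ with $0<\nu<4$. Then
\begin{equation}\label{kernel}
|\nabla^jKf|\leq Cr^{2-\nu-j}\qquad\text{if } j\leq12 \text{ and } j+\nu>2,
\end{equation}
with the corresponding H\"older bound for $j=12$. To see this at $x$, split $f$
into a part supported within distance $r(x)/2$ of $x$ and a part that vanishes
within distance $r(x)/4$. For the second part, integrate
$d(x,y)^{-2-j}r(y)^{-\nu}$. For the first, the kernel bound controls the supremum,
the mapping property controls the top H\"older seminorm, and interpolation gives
the other derivatives.

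On $M$, choose $\Phi\in\cO$ so that $f+\kappa\Phi\perp\cO$, and set
$h=K(f+\kappa\Phi)$. The required bound is \eqref{kernel} with $\nu=5/2$.

On the Burns space, both norms scale by the same factor, so it suffices to treat
$g_0+H$. Transfer the equation to $\CPb$ by (a) and \eqref{burns}. If $\rho$ is
the distance to $q$, the right-hand side is now $O(\rho^{-3/2})$, and we need a
solution that is $O(\rho^{1/2})$. By (c), $Kf$ is a solution. By \eqref{kernel},
$\nabla^jKf=O(\rho^{1/2-j})$ for $j\geq1$. Subtract a smooth Lie derivative of
$g_{FS}$ that has the same value at $q$ as $Kf$ and depends linearly on that
value. By (b), the difference is the required solution.

On $X$, write $f=f_0+\sum f_i$, where $f_0=\beta_Rf$ and $f_i$ is supported near
$E_i$. Solve for $f_0$ on $M$, obtaining $(h_0,\Phi)$. Solve for $f_i$ on the
$i$-th Burns space, obtaining $h_i$. Put
\[
\beta_0=\beta\Big(10+\frac{12\log r}{|\log\lambda|}\Big),\qquad
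\beta_i=1-\beta\Big(5+\frac{12\log r}{|\log\lambda|}\Big)\ \text{ near }E_i,
\]
and $h=\beta_0h_0+\sum\beta_ih_i$. Each cutoff equals $1$ on the support of the
corresponding part of $f$, and $\beta_0=1$ on the support of $\kappa$. The
rescaled derivatives of the cutoffs are $O(|\log\lambda|^{-1})$. On the support
of $\beta_0$ we have $r\geq\lambda^{3/4}$, so $g_{t^0}-g=O(\lambda^{1/2})$. On the
support of $\beta_i$ we have $r\leq\lambda^{1/4}$, so $g_{t^0}$ differs from the
Burns metric by $O(\lambda^{1/2})$. Therefore
\[
\|Dh-\kappa\Phi-f\|_{10,5/2}\leq
C\big(|\log\lambda|^{-1}+\lambda^{1/2}\big)\|f\|_{10,5/2}.
\]
A Neumann series removes this error.
\end{proof}

\begin{lemma}\label{solve}
There is a closed ball $B$ about $t^0$ with the following property. For all small
$\lambda$ there are $h_t$ and $\Phi_t\in\cO$, depending continuously on $t\in B$,
such that the metric $g'_t=g_t+h_t$ satisfies
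\begin{equation}\label{reduced}
\cW(g'_t-g_{t^0})=\kappa\Phi_t,\qquad \|h_t\|_{12,1/2}\leq C\lambda^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $b_t=g_t-g_{t^0}$, so that $\|b_t\|_{12,0}\leq C|t-t^0|$. Set
$\mathcal N_t(h)=\cW(b_t+h)-\cW(b_t)-Dh$. In rescaled charts, $\cW$ is a smooth
function of the 2-jet of its argument, with uniform bounds. So, for small
arguments,
\[
\|\mathcal N_t(h)-\mathcal N_t(h')\|_{10,5/2}\leq
C\big(|t-t^0|+\|h\|_{12,0}+\|h'\|_{12,0}\big)\|h-h'\|_{12,1/2}.
\]
By Lemma~\ref{inverse}, it suffices to solve $f=-\cW(b_t)-\mathcal N_t(h(f))$.
By \eqref{error}, $\|\cW(b_t)\|_{10,5/2}\leq C_0\lambda^2$. On the ball
$\|f\|_{10,5/2}\leq2C_0\lambda^2$ we have $\|h(f)\|_{12,0}\leq C\lambda^{3/2}$,
because $\varrho\geq\lambda$. If $B$ and $\lambda$ are small, the right-hand side
of the equation maps this ball to itself with Lipschitz constant $1/2$. Its fixed
point depends continuously on $t$.
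\end{proof}

\section{Blowup formulas}\label{formulas}

Fix $l\leq k$. Let $F_t$ be the $g'_t$-harmonic form in the class
$e_1+\dots+e_l$, and let $F_t^+$ be its SD part with respect to $g'_t$.

\begin{lemma}\label{expansion}
There are nonzero constants $A_1,A_2$ such that, for each $\Psi\in\cO$ and
$\psi\in\cH^+$, uniformly in $t\in B$,
\begin{align}
\int_M\kappa\langle\Phi_t,\Psi\rangle
&=A_1\lambda^2\sum_{i\leq k}t_i\,\Psi_{p_i}(\omega_i,\omega_i)+O(\lambda^{5/2}),
\label{obstruction}\\
\int_XF_t^+\wedge\sigma^*\psi
&=A_2\lambda^2\sum_{i\leq l}t_i\,\langle\psi_{p_i},\omega_i\rangle+O(\lambda^{5/2}).
\label{period}
\end{align}
\end{lemma}

\begin{proof}
We begin with \eqref{obstruction}. In the region $r\geq R$,
\begin{equation}\label{outer}
g'_t-g=\lambda^2\sum t_i\chi_iH+h_t=O(\lambda^2r^{-2}).
\end{equation}
There $\cW_g(g'_t-g)=\kappa\Phi_t$, since $g_{t^0}=g$ on the support of $\kappa$
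and $g'_t$ is ASD elsewhere. Pair this equation with $\beta_R\Psi$. The nonlinear
terms are $O(\lambda^4r^{-6})$, so they contribute
$O(\lambda^4R^{-2})=O(\lambda^3)$. Hence
\[
\int\kappa\langle\Phi_t,\Psi\rangle=
\int\Big\langle\lambda^2\sum t_i\chi_iH+h_t,\ D_g^*(\beta_R\Psi)\Big\rangle
+O(\lambda^3).
\]
The tensor $D_g^*(\beta_R\Psi)$ is $O(R^{-2})$ and is supported in the shells
$R\leq r\leq2R$. By \eqref{reduced}, $h_t$ contributes $O(\lambda^2R^{3/2})$. On
the $i$-th shell,
$D_g^*(\beta_R\Psi)=D_{g_0}^*(\beta_R\Psi_{p_i})+O(R^{-1})$, and the remainder
contributes $O(\lambda^2R)$. What is left is $\lambda^2t_i$ times
\begin{equation}\label{flat}
\int_{\C^2}\langle H,D_{g_0}^*(\beta_R\Psi_{p_i})\rangle
=-\big\langle D_{g_0}H,\ (1-\beta_R)\Psi_{p_i}\big\rangle ,
\end{equation}
where $D_{g_0}H$ is taken in the sense of distributions.

On a K\"ahler surface, $W^+$ is a nonzero universal constant times the scalar
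curvature times the trace-free part $(\omega\otimes\omega)_0$; see \cite{Be}.
Linearize this identity at $g_0$. It follows that $D_{g_0}$ sends the tensor
associated with $dd^c\varphi$ to a nonzero constant times
$(\Delta^2\varphi)(\omega\otimes\omega)_0$. The operators have constant
coefficients, so this also holds for distributions $\varphi$. Now
\begin{equation}\label{delta}
\Delta\log r^2=4r^{-2},\qquad \Delta r^{-2}=-4\pi^2\delta_0 .
\end{equation}
So \eqref{flat} equals $A_1\Psi_{p_i}(\omega_i,\omega_i)$ with $A_1\neq0$. This
proves \eqref{obstruction}.

For \eqref{period}, we replace both forms by explicit ones. Until further notice,
superscripts $\pm$ and $L^2$-norms refer to $g'_t$. Put
\[
\eta=\frac1\pi\sum_{i\leq l}dd^c\big(\chi_i\log(1+\lambda^2t_ir^{-2})\big).
\]
Near $E_i$, with $i\leq l$, we have
$\pi\eta=dd^c\log(r^2+\lambda^2t_i)-dd^c\log r^2$. So $\eta$ extends to a smooth
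closed form on $X$, with integral $-1$ over $E_i$. It represents
$e_1+\dots+e_l$. Where $\chi_i=1$, the eigenvalues of the $(1,1)$-form $\pi\eta$
relative to the Burns K\"ahler form are
$\pm\lambda^2t_i(r^2+\lambda^2t_i)^{-2}$. Thus $\eta=O(\lambda^2\varrho^{-4})$,
and in that region $\eta$ is ASD for the Burns metric. The latter differs there
from $g'_t$ by $O(\varrho^2+\lambda^2\varrho^{-1/2})$. Consequently, on all of
$X$,
\begin{equation}\label{eta}
|\eta^+|\leq C(\lambda^2\varrho^{-2}+\lambda^4\varrho^{-9/2}),\qquad
\|\eta^+\|_{L^2}\leq C\lambda^{3/2}.
\end{equation}
Write $\eta=F_t+d\mu$. The sum $\eta^+=F_t^++d^+\mu$ is orthogonal, and
$\int d\mu\wedge d\mu=0$. Hence
\begin{equation}\label{mu}
\|d^-\mu\|_{L^2}=\|d^+\mu\|_{L^2}\leq\|\eta^+\|_{L^2}\leq C\lambda^{3/2}.
\end{equation}

Near $p_i$, write $\psi=d\gamma_i$, where $\gamma_i=O(r)$ is the radial
primitive. Let $\tilde\psi$ equal $d(\beta_R\gamma_i)$ there and $\psi$
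elsewhere. This form is cohomologous to $\sigma^*\psi$, is uniformly bounded, and
vanishes for $r\leq R$. For $r\geq2R$, \eqref{outer} gives
$\tilde\psi^-=O(\lambda^2r^{-2})$. Therefore
$\|\tilde\psi^-\|_{L^2}\leq C\lambda$. Since
$\int\eta\wedge\tilde\psi=\int d\mu\wedge\tilde\psi=0$, we obtain
\begin{align*}
\int F_t^+\wedge\sigma^*\psi
&=\int(\eta-d\mu)\wedge\tilde\psi^+
=-\int(\eta-d\mu)\wedge\tilde\psi^-\\
&=-\int\eta\wedge\tilde\psi^-+O(\lambda^{5/2}).
\end{align*}

The region $r\geq2R$ contributes $O(\lambda^4R^{-2})$ to the last integral. On
the $i$-th shell, with $i\leq l$, let $\gamma_i^0$ be the linear part of
$\gamma_i$, and set $\tau=d((1-\beta_R)\gamma_i^0)$. With $\tau^\pm$ computed in
the flat metric,
\[
\tilde\psi^-=-\tau^-+O(R),\qquad
\pi\eta=\lambda^2t_i\,dd^cr^{-2}+O(\lambda^4R^{-6}).
\]
So this shell contributes
$\pi^{-1}\lambda^2t_i\int dd^cr^{-2}\wedge\tau^-+O(\lambda^2R)$ to
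\eqref{period}. The form $\tau$ is closed, has compact support, and equals
$\psi_{p_i}$ near the origin. The exact current $dd^cr^{-2}$ vanishes on it.
Using $(dd^c\varphi)^+=\frac18(\Delta\varphi)\omega$ and \eqref{delta}, we find
\[
\int dd^cr^{-2}\wedge\tau^-=-\big\langle(dd^cr^{-2})^+,\tau\big\rangle
=\frac{\pi^2}2\langle\psi_{p_i},\omega_i\rangle .
\]
This proves \eqref{period}, with $A_2=\pi/2$.
\end{proof}

\section{Twisted Swann bundles}\label{swann}

We recall Joyce's construction \cite{Jo,PPS} in a form that allows several
factors. By a \emph{base} we mean one of the following pairs $(X,F)$.
\begin{enumerate}
\item[(i)] $X$ is a closed ASD 4-manifold, and $F\neq0$ is a closed ASD form that
represents a given integral class.
\item[(ii)] $X$ is the quaternionic K\"ahler Grassmannian $Gr_2(\C^{n+1})$, with
$n=2$ or $3$, and $F$ is the invariant first Chern form of the tautological
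bundle.
\end{enumerate}
For $n=2$, case (ii) is $\CPb$ with the metric $g_{FS}$. In both cases there is a
principal $SO(3)$-bundle $P\to X$ of quaternionic triples $(I_1,I_2,I_3)$ on the
tangent spaces, and $F$ has type $(1,1)$ for every $I_j$. In case (i), $P$ is the
oriented frame bundle of $\Lambda^+$. Let $Y\to X$ be the circle bundle with the
given Chern class. Let $\partial$ generate its $\R/\Z$-action, and choose a
connection form $\theta$ with $d\theta=F$. Set $N(X,F)=P\times_XY$. The
Levi-Civita connection and $\theta$ define a horizontal distribution on it. Let
$\xi_1,\xi_2,\xi_3$ be the vertical fields on $P$ defined by
$\xi_jI_m=\frac12[I_j,I_m]$. They satisfy $[\xi_1,\xi_2]=\xi_3$ and its cyclic
permutations.

Now let $N=\prod_aN(X_a,F_a)$ be a finite product. Choose any basis
$(\xi_0^a)$ of the real vector space spanned by the fields $\partial_a$. Let
$T_a\subset TN$ be spanned by the horizontal lift of $TX_a$ and by
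$\xi_0^a,\dots,\xi_3^a$. Let $\pi_a$ be the projections of $TN=\bigoplus T_a$.
Define $I_1,I_2,I_3$ on horizontal vectors tautologically. On the span of
$\xi_0^a,\dots,\xi_3^a$, define them as left multiplication by $i,j,k$, after
identifying these four fields with $1,i,j,k\in\HH$.

\begin{lemma}\label{joyce}
These structures are hypercomplex. Each $\xi_0^a$ preserves them, and the Obata
connection satisfies $\nabla\xi_0^a=-\frac12\pi_a$.
\end{lemma}

For Lie groups, the last formula appears in \cite{So,BFGV}.

\begin{proof}
By cyclic symmetry, it is enough to prove that $I_1$ is integrable. The fields
$\xi_0^a,\xi_1^a$ generate a torus action, whose quotient is the product of the
twistor spaces of the $X_a$. The structure $I_1$ preserves the horizontal and
vertical spaces of this torus bundle. It is constant on the Lie algebra of the
torus. On the quotient it induces the twistor complex structure, which is
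integrable; see \cite{AHS} and \cite[Ch.~13, 14]{Be}. It remains to see that the
curvature of the torus bundle has type $(1,1)$.

This holds for the components $F_a$. Each other component is the sum of a
multiple of the area form of a twistor fiber and the $I_1$-component of the
curvature of $P$. In case (i), the latter is proportional to
$\frac{\mathrm{scal}}{12}\omega_{I_1}+W^+(\omega_{I_1})$ plus an ASD form. In case
(ii), it is proportional to $\omega_{I_1}$. Both have type $(1,1)$.

The circle actions clearly preserve the structures. For any vector field $\xi$,
we have $\mathcal L_\xi I_j=[I_j,\nabla\xi]$. So $A=\nabla\xi_0^a$ commutes with
each $I_j$. Since $\xi_1^a=I_1\xi_0^a$, we get
$\mathcal L_{\xi_1^a}I_2=[I_2,I_1A]=-2I_3A$. On the other hand, the definition of
$\xi_1^a$ and the brackets above give $\mathcal L_{\xi_1^a}I_2=I_3\pi_a$. The
formula follows.
\end{proof}

Let $\hol_x$ be the holonomy algebra at $x$. Below, $\gl$, $\fsl$ and $\Hom$ refer
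to $\HH$-linear maps unless indicated. Since $GL(n,\HH)$ is connected, the
holonomy is full if and only if $\hol_x=\gl(T_xN)$. By the Ambrose--Singer
theorem, $\hol_x$ is spanned by finitely many curvature endomorphisms transported
to $x$ along paths. For fixed paths, these depend continuously on
$(I_1,I_2,I_3)$ in the $C^2$-topology. We refer to this as
\emph{semicontinuity}.

In case (ii), $N(X,F)$ is doubly covered by the simply connected Stiefel manifold
$V_n$ of orthonormal pairs in $\C^{n+1}$. Indeed, $U(2)/{\pm1}=SO(3)\times S^1$.
At $x\in V_n$,
\[
T_xV_n=\mathfrak u(2)\oplus\Hom_\C(\C^2,x^\perp).
\]
The $I_j$ act on the second summand by composition with fixed elements of
$\mathfrak{su}(2)$. The structure is invariant under $U(n+1)$. On $V_2=SU(3)$ it
is one of Joyce's left-invariant structures. Soldatenkov's theorem \cite{So}
states that \emph{each of these structures on $SU(3)$ has full holonomy}. To reach
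odd $n$ in Theorem~\ref{t:main}, we need one more factor.

\begin{lemma}\label{stiefel}
$V_3$ has full holonomy.
\end{lemma}

\begin{proof}
Each complex line $\ell\subset x^\perp$ determines a hypercomplex submanifold
$V_2\subset V_3$ through $x$. Its tangent space is
$S_\ell=\mathfrak u(2)\oplus\Hom_\C(\C^2,\ell)$. It is totally geodesic, because
the Obata connection is expressed through Lie brackets and the $I_j$; see
\cite[\S2]{So}. By Soldatenkov's theorem, the stabilizer of $S_\ell$ in $\hol_x$
maps onto $\gl(S_\ell)$. By Levi's theorem, it contains a subalgebra
$\mathfrak s_\ell$ that maps isomorphically onto
$\fsl(S_\ell)\cong\fsl(2,\HH)$. Thus $T_xV_3=S_\ell\oplus L_\ell$, where
$L_\ell$ is the quaternionic line annihilated by $\mathfrak s_\ell$.

The $\mathfrak s_\ell$-modules $\Hom(S_\ell,L_\ell)$ and $\Hom(L_\ell,S_\ell)$ are
irreducible, and each occurs in $\gl(T_xV_3)$ once. So each is either contained
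in $\hol_x$ or is a block in which every element of $\hol_x$ vanishes.

If the first block vanishes, $S_\ell$ is invariant under $\hol_x$. For
$\ell'\neq\ell$, the space $S_\ell\cap S_{\ell'}=\mathfrak u(2)$ is then invariant
under $\mathfrak s_{\ell'}$, which is impossible. If the second block vanishes,
$L_\ell$ is invariant under $\hol_x$. It is the only invariant quaternionic line,
since $\mathfrak s_\ell$ annihilates any such line. So it is preserved by the
isotropy group $U(x^\perp)$. The only quaternionic line with this property is
$\mathfrak u(2)\subset S_\ell$, again a contradiction.

Hence $\hol_x$ contains both blocks, and they generate $\fsl(3,\HH)$. If
$\hol_x=\fsl(3,\HH)$, then $V_3$ has a parallel volume form. By
Lemma~\ref{joyce}, $\xi_0$ has constant nonzero divergence with respect to it.
This cannot happen on a closed manifold.
\end{proof}

\begin{lemma}\label{mix}
Suppose that each $N(X_a,F_a)$ has full holonomy when $\xi_0=\partial$. Define a
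basis $(\xi_0^a)$ by
\[
\partial_a=\xi_0^a+s\sum_{b\neq a}\xi_0^b .
\]
For small $s\neq0$, the resulting structure on $N$ has full holonomy.
\end{lemma}

\begin{proof}
For $s=0$ the structure is a product, and $\hol_x=\bigoplus\gl(T_a)$. By
semicontinuity and compactness, for small $s$ and all $x$, the projection of
$\hol_x$ to $\bigoplus\gl(T_a)$ is onto.

We now use an observation that goes back to Kostant. The bundle of holonomy
algebras is preserved both by parallel transport and by the flow of $\xi_0^a$. So
it is preserved by $\nabla_{\xi_0^a}-\mathcal L_{\xi_0^a}$, which is the
commutator with $\nabla\xi_0^a=-\frac12\pi_a$. Hence $\hol_x$ is the sum of its
intersections with the joint eigenspaces of the operators $[\pi_a,\cdot\,]$. It
therefore contains $\bigoplus\gl(T_a)$. Each block $\Hom(T_a,T_b)$ with $a\neq b$
is irreducible under this subalgebra, so it lies in $\hol_x$ or meets it
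trivially.

Suppose that some block $\Hom(T_a,T_b)$ is missing. Let $S$ be the sum of those
$T_c$ for which $\Hom(T_a,T_c)\subset\hol_x$. Then $S_x$ is invariant under
$\hol_x$, and it contains $T_a$ but not $T_b$. At every point, the invariant
subspaces are sums of some of the $T_c$. By continuity, parallel transport
preserves the distribution $S$. The connection is torsion-free, so $S$ is
integrable. But if $u,v$ are horizontal lifts of vector fields on $X_a$, then the
$\xi_0^b$-component of $[u,v]$ is $-sF_a(u,v)$. This is not identically zero, a
contradiction.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:asd}}\label{proof}

\begin{proof}[Proof of Theorem \ref{t:asd}]
We first choose the blowup data. A pair $(\Psi,\psi)\in\cO\oplus\cH^+$ defines a
function
\[
(p,\omega)\longmapsto\Psi_p(\omega,\omega)+\langle\psi_p,\omega\rangle
\]
on the bundle of spheres $|\omega|^2=2$ in $\Lambda^+$. Its mean on each fiber is
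zero, because $\Psi$ is trace-free. Its even and odd parts in $\omega$ determine
$\Psi$ and $\psi$. So, if the pair is nonzero, the function is negative
somewhere. The unit sphere of $\cO\oplus\cH^+$ is compact. Hence there are points
$(p_i,\omega_i)$, $1\leq i\leq k_0$, such that every nonzero pair is negative at
one of them. This condition is open, so we may take the $p_i$ distinct.

Given $k\geq l\geq k_0$, choose the remaining $(p_i,\omega_i)$ arbitrarily, with
all $p_i$ distinct. Define a linear map
$L\colon\R^k\to\mathcal V=(\cO\oplus\cH^+)^*$ by
\[
L(t)(\Psi,\psi)=\sum_{i\leq k}t_i\Psi_{p_i}(\omega_i,\omega_i)
+\sum_{i\leq l}t_i\langle\psi_{p_i},\omega_i\rangle .
\]
The convex cone $L([0,\infty)^k)$ lies in no closed half-space, so it is all of
$\mathcal V$. In particular, $-L(1,\dots,1)=L(t')$ for some
$t'\in[0,\infty)^k$. Put $t^0=t'+(1,\dots,1)$. Then $t^0$ has positive entries and
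$L(t^0)=0$. Choose a linear right inverse $J$ of $L$.

Apply \S\,\ref{gluing} to these data, and define a continuous map
$\Theta_\lambda\colon B\to\mathcal V$ by
\[
\Theta_\lambda(t)(\Psi,\psi)=
\frac1{A_1\lambda^2}\int_M\kappa\langle\Phi_t,\Psi\rangle
+\frac1{A_2\lambda^2}\int_XF_t^+\wedge\sigma^*\psi .
\]
By Lemma~\ref{expansion}, $\Theta_\lambda=L+O(\lambda^{1/2})$. For small
$\lambda$, the map $v\mapsto v-\Theta_\lambda(t^0+Jv)$ sends a fixed small closed
ball in $\mathcal V$ to itself. By Brouwer's theorem, $\Theta_\lambda(t)=0$ for
some $t\in B$.

For this $t$ we have $\Phi_t=0$, by the choice of $\kappa$. So $g'_t$ is ASD. The
class of $F_t^+$ is orthogonal to $\sigma^*\cH^+$, which is a maximal
positive-definite subspace of $H^2(X;\R)$. Thus $\int F_t^+\wedge F_t^+\leq0$, and
$F_t^+=0$.

So far $g'_t$ is of class $C^{12,\alpha}$, and we remove this defect in the usual
way. On a small ball, solve the conformal Laplace equation to rescale the metric
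to zero scalar curvature. Then pass to harmonic coordinates \cite{DK}. An ASD
metric is Bach-flat. In these coordinates, the Bach equation is an elliptic
system with leading term $\Delta^2g_{ij}$, so the rescaled metric is smooth. The
transition maps are conformal maps between smooth metrics, so they are smooth
too. We obtain a smooth structure that is $C^{12}$-compatible with the original
one. By Whitney's approximation theorem, the two structures are related by a
diffeomorphism arbitrarily $C^{12}$-close to the identity. After pulling back by
it and multiplying by a conformal factor close to $1$, the metric becomes smooth.
So does the harmonic form. These changes are arbitrarily $C^5$-small.
\end{proof}

The proof gives one further property. Fix a small ball $U\subset\CPb$ whose
closure misses $q$. Rescale the coordinates near $E_1$ by
$\lambda\sqrt{t_1}$, and let $\lambda\to0$. By \eqref{reduced}, the rescaled
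metrics converge to $g_0+H$ in $C^{12,\alpha}$ on compact sets. In the rescaled
coordinates, $\eta$ becomes the fixed form
\[
F_{FS}=\pi^{-1}dd^c\log(1+r^{-2}),
\]
which is the harmonic representative of a generator of $H^2(\CPb;\Z)$. The
$L^2$-norm of a 2-form is conformally invariant, so \eqref{mu} gives
$F_t\to F_{FS}$ in $L^2$ on compact sets. The forms $F_t$ are closed and coclosed,
and interior elliptic estimates upgrade this to $C^5$-convergence. After a
conformal change as in \eqref{burns}, we conclude:
\begin{equation}\label{close}
\text{on $U\subset X$, the metric and $F$ can be made arbitrarily $C^5$-close to
$g_{FS}$ and $F_{FS}$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose a closed oriented 4-manifold with fundamental group $G$. By Taubes's
theorem, some blowup $M$ of it has an ASD metric. Apply Theorem~\ref{t:asd} with
$l=k_0$ and $k=k_0+1$. We get a base $(X,F)$ with $\pi_1(X)=G$. By
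Lemma~\ref{joyce}, $N=N(X,F)$ is a compact hypercomplex 8-manifold, where we take
$\xi_0=\partial$.

The homotopy sequence of the bundle $N\to X$ reads
\[
\pi_2(X)\longrightarrow\pi_1(SO(3)\times S^1)=\Z/2\oplus\Z
\longrightarrow\pi_1(N)\longrightarrow\pi_1(X)\longrightarrow1 .
\]
The first map is evaluation of $w_2(\Lambda^+)=w_2(X)$ and of $e_1+\dots+e_l$. It
sends $E_1$ to $(1,-1)$ and $E_k$ to $(1,0)$. So it is onto, and
$\pi_1(N)\cong G$.

The hypercomplex structure on $SU(3)$ is real-analytic. Hence its restriction to
any connected open set has the same holonomy algebra $\gl(2,\HH)$; see
\cite[Ch.~II, \S10]{KN}. This applies to the part of $N(\CPb,F_{FS})$ over $U$.
Compare it with the part of $N$ over $U$. Identify the bundles $P$ as in
\S\,\ref{gluing}, and trivialize the circle bundles by radial parallel transport.
By \eqref{close}, the two hypercomplex structures can be made arbitrarily
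$C^2$-close. By semicontinuity, $N$ then has full holonomy. This settles $n=2$.

For $n=3$, take the product of $N$ with a hyperk\"ahler K3 surface.

For $n\geq4$, write $n=2+2a+3b$ with integers $a,b\geq0$. The manifold
\[
N\times(V_2)^a\times(V_3)^b
\]
has dimension $4n$ and fundamental group $G$. It is a finite cover of a product of
manifolds of the form $N(X,F)$. Each factor has full holonomy, by the case $n=2$,
Soldatenkov's theorem and Lemma~\ref{stiefel}. Lemma~\ref{mix} gives a
hypercomplex structure with full holonomy on that product, and we lift it to the
cover.
\end{proof}

\end{document}
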